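\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of a theorem of Chen, Ye, and Zheng}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Wandering domain, Pisot number, Linear recurrence}
\subjclass{Primary 11K16; Secondary 11B37, 11J71, 37F80}

\begin{abstract}
Astorg and Boc Thaler related the wandering domains of certain skew-products
on $\CC^2$ to the phase sequences $(n_{k+1}-\alpha n_k-\beta\ln n_k)_{k\ge1}$,
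where $(n_k)_{k\ge1}$ is a strictly increasing sequence of positive integers.
For algebraic $\alpha>1$ with minimal polynomial $P$, Chen, Ye, and Zheng
showed that some phase sequence converges to a cycle of period $\ell$ exactly
when $\alpha$ is a Pisot number and $\ell P(1)\beta\ln\alpha/(\alpha-1)$ is an
integer.

We give a short, self-contained proof of their theorem. Both implications come
from one linear recurrence, with characteristic polynomial $(x^\ell-1)P(x)$.
The same recurrence describes all the sequences $(n_k)_{k\ge1}$ that occur.
\end{abstract}
\maketitle

\section{Introduction}

By Sullivan's theorem \cite{Sullivan}, every Fatou component of a rational map
of the Riemann sphere is eventually periodic. This fails for polynomial maps
in dimension two \cite{ABDPR}. Astorg and Boc Thaler \cite{ABT} found
wandering domains of rank one among skew-products tangent to the identity, and
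detected them by an arithmetic criterion. That criterion is the subject of
this note.

Their maps are holomorphic self-maps $f(z,w)=(p(z),q(z,w))$ of $\CC^2$ with
\[
\left\{
\begin{aligned}
p(z)&=z-z^2+az^3+O(|z|^4),\\
q(z,w)&=w+w^2+bz^2+b_{0,3}w^3+b_{3,0}z^3+O(\|(z,w)\|^4),
\end{aligned}
\right.
\]
where $b>\frac14$ and $b_{0,3}-a$ is real. Put
$\alpha=\exp(\pi/\sqrt{b-1/4})$ and $\beta=(b_{0,3}-a)(\alpha-1)$. A
\emph{phase sequence} for $(\alpha,\beta)$ is a sequence of the form
\[
\sigma_k:=n_{k+1}-\alpha n_k-\beta\ln n_k\qquad(k\ge1),
\]
where $n_1<n_2<\dotsb$ are positive integers.

\begin{theorem}[{\cite[Theorem~1.6]{ABT}}]\label{t:wandering}
If some phase sequence for $(\alpha,\beta)$ converges, then $f$ has wandering
domains of rank one.
\end{theorem}

One is thus led to ask which pairs $(\alpha,\beta)$ admit such a sequence.
From now on $\alpha>1$ and $\beta$ are arbitrary real numbers, $\ell$ is a
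positive integer, and
\[
\theta:=\frac{\beta\ln\alpha}{\alpha-1}.
\]

\begin{definition}\leavevmode
\begin{enumerate}
\item A sequence \emph{converges to a cycle of period $\ell$} if it converges
    along every residue class modulo $\ell$. The period need not be minimal.
\item The number $\alpha$ has the \emph{Pisot property} if $\xi\alpha^k$ tends
    to $0$ in $\R/\Z$ for some real $\xi\ne0$. It is a \emph{Pisot number} if
    it is an algebraic integer whose other conjugates lie in the open unit
    disk.
\end{enumerate}
\end{definition}

For algebraic $\alpha$, the two notions in (2) agree by a theorem of Hardy
\cite{Hardy} and Pisot \cite{Pisot}. Astorg and Boc Thaler
\cite[Theorem~1.10]{ABT} proved that the Pisot property is necessary for a
phase sequence to converge to a cycle, and that it is sufficient, with period
$\ell$, when $\ell\theta\in\Z$. They asked whether $\theta$ has to be rational
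\cite[Question~10.10]{ABT}. Chen, Ye, and Zheng settled the algebraic case in
the following sharp form.

\begin{theorem}[Main Theorem, {\cite[Theorem~1.8]{CYZ}}]\label{t:Main}
Suppose that $\alpha>1$ is algebraic, and let $P(x)\in\Z[x]$ be its minimal
polynomial. For every $\beta\in\R$ and every integer $\ell\ge1$, the following
are equivalent:
\begin{enumerate}[(a)]
\item Some phase sequence for $(\alpha,\beta)$ converges to a cycle of period
    $\ell$.
\item $\alpha$ is a Pisot number and $\theta\in\frac1{\ell P(1)}\Z$.
\end{enumerate}
\end{theorem}

Here $P$ is taken primitive, with positive leading coefficient. Being
irreducible and different from $x-1$, it satisfies $P(1)\ne0$. For $\ell=1$,
the Main Theorem determines exactly when Theorem~\ref{t:wandering} applies to
a map with algebraic $\alpha$.

In \cite{CYZ}, the necessity of (b) relies on \cite[Theorem~1.10 and
Lemma~10.4]{ABT} and on the theorem of Hardy and Pisot. For the sufficiency, a
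particular sequence is built from complete homogeneous polynomials, and is
estimated by averaging over roots of unity and applying two asymptotic lemmas.
The sequel \cite{CYZ2} treats general linear recurrent sequences modulo one.
Its results also yield the Pisot condition and the rationality of $\theta$,
and they go much further in other directions.

Our proof uses none of these results. It rests on the recurrence
\begin{equation}\label{eq:rec}
(S^\ell-1)P(S)\,n_k=-\ell P(1)\theta,
\end{equation}
where $S$ is the shift $n_k\mapsto n_{k+1}$. If the phase sequence converges
to a cycle of period $\ell$, then \eqref{eq:rec} holds for large $k$, so its
right side is an integer. Conversely, under (b), \emph{any} integer solution
of \eqref{eq:rec} that grows fast enough will do. The reason is that
$n_k+k\theta$ solves the homogeneous equation, whose characteristic roots are
simple. Hence no explicit formula is needed, and there are no coefficients to
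compute.

\begin{example}
Take $\alpha=3$, $\beta=1/\ln3$, and $\ell=1$, so that $P(1)=-2$ and
$\theta=\frac12$. Then \eqref{eq:rec} reads $n_{k+2}-4n_{k+1}+3n_k=1$. The
solution $n_k=(3^k-2k-1)/4$, $k\ge2$, gives
$\sigma_k=k-\log_3n_k\to\log_34$.
\end{example}

Several ingredients come from earlier work. The differences $n_{k+\ell}-n_k$
and the comparison of $n_k$ with $\xi\alpha^k-k\theta$ go back to
\cite[Section~10]{ABT}. The step that produces $P(1)$ in the necessity is the
argument of \cite[Proposition~2.1, (b)$\Rightarrow$(c)]{CYZ}, written with
shifts in place of power series. The sequence constructed in \cite{CYZ} is one
solution of \eqref{eq:rec}. Lemma~\ref{l:Pisot} is a form of the theorem of
Hardy and Pisot, and our proof of it is a variant of the classical one (compare
\cite[Chapter~VIII]{Cassels}). For the related question of when
$\xi\alpha^k$ has a single limit point modulo one, see Dubickas
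\cite{Dubickas}.

Section~\ref{s:2} contains the whole proof of the Main Theorem. In
Section~\ref{s:3}, we observe that the same argument works under a weaker
hypothesis and identifies all the sequences $(n_k)_{k\ge1}$ that occur.

\section{Proof of the Main Theorem}\label{s:2}

Let $\alpha>1$ be algebraic, with minimal polynomial
$P(x)=a_dx^d+\dots+a_0$. For a polynomial $G(x)=\sum_sg_sx^s\in\CC[x]$ and a
sequence $(u_k)_{k\ge1}$, write $G(S)u_k:=\sum_sg_su_{k+s}$. Multiplying
polynomials corresponds to composing these operators. If $G(\alpha)=0$, then
\begin{equation}\label{eq:limit}
u_{k+1}-\alpha u_k\to c
\quad\Longrightarrow\quad
G(S)u_k\to\frac{G(1)}{1-\alpha}\,c.
\end{equation}
Indeed, write $G(x)=H(x)(x-\alpha)$ and note that $H(S)$ sends a sequence with
limit $c$ to one with limit $H(1)c$.

\begin{lemma}\label{l:Pisot}
Let $(v_k)_{k\ge1}$ be a sequence of integers with infinitely many nonzero
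terms. If $v_{k+1}-\alpha v_k\to0$, then $\alpha$ is a Pisot number.
\end{lemma}

\begin{proof}
By \eqref{eq:limit}, the integers $P(S)v_k$ tend to $0$. Choose $K$ such that
$v_K\ne0$ and $P(S)v_k=0$ for all $k\ge K$. For a root $\gamma$ of $P$, put
$R_\gamma(x):=(P(x)-P(\gamma))/(x-\gamma)$ and
\begin{equation}\label{eq:y}
y_k:=R_\gamma(S)v_k
=\sum_{\substack{i,s\ge0\\ i+s<d}}a_{i+s+1}v_{k+s}\gamma^i
\ \in\ \Z+\Z\gamma+\dots+\Z\gamma^{d-1}.
\end{equation}
The coefficient of $\gamma^{d-1}$ in $y_K$ is $a_dv_K\ne0$, and $\gamma$ has
degree $d$, so $y_K\ne0$. Since $y_{k+1}-\gamma y_k=P(S)v_k$, we have
\[
y_{K+j}=\gamma^jy_K\qquad(j\ge0).
\]
If $\gamma\ne\alpha$, then $R_\gamma(\alpha)=0$, so $y_k\to0$ by
\eqref{eq:limit}, and therefore $|\gamma|<1$. If $\gamma=\alpha$, then
$y_K\Z[\alpha]$ is contained in the finitely generated group in \eqref{eq:y}.
Thus $\Z[\alpha]$ is a finitely generated group, which means that $\alpha$ is
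an algebraic integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Main}]
(Necessity) Let $(\sigma_k)$ be the phase sequence of $(n_k)$, and assume that
it converges to a cycle of period $\ell$. Then $\sigma_k/n_k\to0$, so
$n_{k+1}/n_k\to\alpha$ and $n_{k+\ell}/n_k\to\alpha^\ell$. Hence the integers
$m_k:=n_{k+\ell}-n_k$ tend to infinity, and
\begin{equation}\label{eq:m}
m_{k+1}-\alpha m_k
=\sigma_{k+\ell}-\sigma_k+\beta\ln\frac{n_{k+\ell}}{n_k}
\ \to\ \ell\beta\ln\alpha=(\alpha-1)\ell\theta.
\end{equation}
By \eqref{eq:limit}, the integers $P(S)m_k$ converge to $-\ell P(1)\theta$.
Thus $\ell P(1)\theta\in\Z$, and \eqref{eq:rec} holds for large $k$. Next, put
$v_k:=m_{k+1}-m_k$. Infinitely many $v_k$ are nonzero because $m_k\to\infty$,
and $v_{k+1}-\alpha v_k\to0$ by \eqref{eq:m}. By Lemma~\ref{l:Pisot}, $\alpha$
is a Pisot number.

(Sufficiency) Assume (b). The polynomial $F(x):=(x^\ell-1)P(x)$ is monic with
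integer coefficients, and $\ell P(1)\theta\in\Z$. So any choice of integers
$n_1,\dots,n_{\ell+d}$ extends to an integer solution $(n_k)_{k\ge1}$ of
\eqref{eq:rec}. Since $F(S)$ sends the sequence $(k\theta)_{k\ge1}$ to the
constant $\ell P(1)\theta$, we get
\[
F(S)(n_k+k\theta)=0.
\]
The roots of $F$ are simple and nonzero, so $n_k+k\theta$ is a linear
combination of their $k$-th powers. These roots are $\alpha$, the $\ell$-th
roots of unity, and $d-1$ numbers of modulus less than $1$. Therefore
\begin{equation}\label{eq:n}
n_k=\xi\alpha^k-k\theta+p_k+o(1),\qquad p_{k+\ell}=p_k,
\end{equation}
where $\xi=\lim n_k/\alpha^k$ is real. The power sums
$\sum_{P(\gamma)=0}\gamma^k=\alpha^k+o(1)$ are integers and are annihilated by
$F(S)$. Adding a large integer multiple of them to $n_k$, we may assume
$\xi>0$. Then $(n_k)$ is eventually positive and strictly increasing, and
\eqref{eq:n} gives
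\begin{align*}
n_{k+1}-\alpha n_k&=k(\alpha-1)\theta-\theta+p_{k+1}-\alpha p_k+o(1),\\
\beta\ln n_k&=k\beta\ln\alpha+\beta\ln\xi+o(1).
\end{align*}
As $(\alpha-1)\theta=\beta\ln\alpha$, the difference is
\begin{equation}\label{eq:sigma}
\sigma_k=p_{k+1}-\alpha p_k-\theta-\beta\ln\xi+o(1),
\end{equation}
which converges to a cycle of period $\ell$. Dropping the first few terms of
$(n_k)$ gives (a).
\end{proof}

\section{A generalization}\label{s:3}

The Main Theorem asks only whether a suitable sequence $(n_k)$ exists. The
proof above also tells us which sequences are suitable, and it uses less than
convergence to a cycle. (A different weakening of the hypothesis, under which
$\theta$ is still rational, is given in \cite[Theorem~3.4]{CYZ}. We do not
reprove that result.)

\begin{theorem}\label{t:all}
Let $\alpha$, $P$, $\beta$, and $\ell$ be as in the Main Theorem. For positive
integers $n_1<n_2<\dotsb$ with phase sequence $(\sigma_k)_{k\ge1}$, the
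following are equivalent:
\begin{enumerate}[(a)]
\item $(\sigma_k)_{k\ge1}$ converges to a cycle of period $\ell$.
\item $\sigma_{k+\ell}-\sigma_k\to0$.
\item $\alpha$ is a Pisot number, $(n_k/k)_{k\ge1}$ is unbounded, and
    \eqref{eq:rec} holds for all large $k$.
\end{enumerate}
When these conditions hold, the convergence in \textup{(a)} is exponentially
fast.
\end{theorem}

\begin{proof}
Clearly (a) implies (b).

Assume (b). Summing along residue classes gives $\sigma_k=o(k)$, and
$n_k\ge k$, so $\sigma_k/n_k\to0$. This limit and (b) are the only properties
of $(\sigma_k)$ used in the proof of necessity. That proof shows that $\alpha$
is a Pisot number, that \eqref{eq:rec} holds for large $k$, and that
$n_{k+1}/n_k\to\alpha>1$. Hence (c) holds.

Assume (c). As in the proof of sufficiency, \eqref{eq:rec} implies
\eqref{eq:n}. Here $\xi>0$, because $n_k/k$ is positive and unbounded. So
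\eqref{eq:sigma} holds, which gives (a).

Finally, choose $\rho<1$ larger than $1/\alpha$ and than the moduli of the
other conjugates of $\alpha$. The error term in \eqref{eq:n} is $O(\rho^k)$,
and $\ln(n_k/(\xi\alpha^k))=O(k\alpha^{-k})=O(\rho^k)$. Thus the error term in
\eqref{eq:sigma} is $O(\rho^k)$ as well.
\end{proof}

\end{document}
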